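\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\RS}{\mathcal{S}}
\newcommand{\out}{\mathrm{out}}

\begin{document}

\title[Quasinormal modes for Kerr--AdS up to extremality]
{Quasinormal modes for Kerr--AdS black holes up to extremality and the Breitenlohner--Freedman bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gannot defined the quasinormal frequencies of scalar fields on Kerr--AdS black holes as poles of a meromorphic resolvent, assuming a nonextremal horizon and a mass strictly above the Breitenlohner--Freedman bound. Both restrictions are removed here, with no symmetry required of the boundary conditions. Frequencies may be measured by any stationary Killing field that is timelike at infinity, and this condition is sharp. For an extremal black hole, every integer multiple of the horizon angular velocity is a branch point of the resolvent. For Dirichlet and real constant Robin conditions, the branch points at which quasinormal frequencies accumulate are determined exactly. All but finitely many are limits of asymptotically geometric sequences of growing modes.
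\end{abstract}

\maketitle

\section{Introduction}

Quasinormal modes (QNMs) describe the free oscillations of a field outside a black hole. They have harmonic time dependence and are outgoing at the event horizon. Their complex frequencies are called quasinormal frequencies (QNFs). The first mathematical questions about QNFs are whether they are poles of a resolvent, and whether they form a discrete set.

On a Kerr--AdS background with cosmological constant $-3$, a scalar field satisfies
\begin{equation}\label{eq:kg}
(\Box_g+\mu)\Phi=0,\qquad \mu=\nu^2-9/4.
\end{equation}
Gannot \cite{G} answered both questions positively for a large class of boundary conditions at infinity. His theorem assumes that the surface gravity $\varkappa$ is positive and that $\nu>0$, and it measures frequencies with the Boyer--Lindquist field $\partial_t$.

Each of these assumptions enters the proof. The half-planes in which the problem is Fredholm exhaust $\CC$ only if $\varkappa>0$. At the Breitenlohner--Freedman bound $\nu=0$ \cite{BF}, the two decay rates at infinity merge. Finally, $\partial_t$ rotates at infinity, and a change of Killing field shifts each QNF by a multiple of its azimuthal number. Discreteness for one Killing field therefore does not imply discreteness for another.

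This paper determines what happens for all $\varkappa\ge0$, all $\nu\ge0$, and all fields $\partial_t+\omega\partial_\phi$. The main case is the extremal one, $\varkappa=0$. There QNFs still have a global definition as poles of finite rank, but they live on a branched cover of $\CC$, and they can accumulate at the branch points.

\subsection{Main results}\label{subsect:main}

The notation is that of Section \ref{sect:kerr}. The black hole has mass $M>0$, rotation parameter $0\le a<1$ and horizon radius $r_+$, and $\Xi=1-a^2$. Let
\[
T=\partial_t+\omega\partial_\phi,\qquad \omega\in\RR .
\]
This field is timelike on the whole conformal boundary if and only if
\begin{equation}\label{eq:timelike}
|\Xi\omega+a|<1.
\end{equation}
The choice in \cite{G} is $\omega=0$. The frame that does not rotate at infinity is $\omega=-a/\Xi$.

Let $P(\lambda)$ be the operator induced on a time slice by $\varrho^2(\Box_g+\mu)$, acting on functions with $T\Phi=-i\lambda\Phi$. Write $\PP(\lambda)$ for $P(\lambda)$ together with an \emph{admissible} boundary condition at infinity, as defined in Section \ref{subsect:bc}. No condition is needed when $\nu\ge1$. For $0\le\nu<1$ the admissible conditions include Dirichlet, Robin and dissipative conditions, as well as every parameter-elliptic condition allowed in \cite[Theorem 2]{G}. They need not be axisymmetric.

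Throughout, $\Lambda$ is a closed angular sector in $\{\Im\lambda>0\}\cup\{0\}$. It is arbitrary, except that for the oblique conditions at $\nu=1/2$ it must be a sector of parameter-ellipticity.

The first result concerns nonextremal horizons. The slice is extended slightly into the black hole, as in \cite[Theorem 3]{G}. The spaces $\mathcal X^k$ and $\mathcal Y^k$ are defined in Section \ref{sect:fredholm}. They require $H^{k+1}$ and $H^k$ regularity across the horizon, and near infinity they are the energy space and its dual.

\begin{theo}\label{theo:sub}
Let $\varkappa>0$ and $\nu\ge0$. Assume \eqref{eq:timelike} and fix an admissible boundary condition. For each integer $k\ge0$,
\[
\PP(\lambda):\mathcal X^k\to\mathcal Y^k
\]
is Fredholm of index zero when $\Im\lambda>-\varkappa(k+1/2)$, and its kernel consists of functions smooth across the horizon. It is invertible for large $\lambda\in\Lambda$. Consequently the QNFs are poles of finite rank of $\PP(\lambda)^{-1}$, and they form a discrete subset of $\CC$.
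\end{theo}

Now let $\varkappa=0$. The angular velocity of the horizon relative to $T$ is
\[
\Omega=\frac{a}{r_+^2+a^2}-\omega ,
\]
which is positive under \eqref{eq:timelike}. Let $\RS$ be the Riemann surface obtained by continuing all the functions $\log(\lambda-m\Omega)$, $m\in\ZZ$, from the upper half-plane. It is the maximal abelian cover of $\CC\setminus\Omega\ZZ$, and the upper half-plane is regarded as a subset of it.

A function on the Boyer--Lindquist slice has \emph{finite energy} if it lies in the energy space away from the horizon and
\begin{equation}\label{eq:finiteenergy}
(r-r_+)\partial_ru,\quad \nabla_{\Sp}u,\quad (r-r_+)^{-1}u\ \in L^2
\end{equation}
near the horizon. Let $L^2_c$ denote the $L^2$ functions that vanish near $r=r_+$. Let $\HH_{\mathrm{loc}}$ denote the functions that lie in the energy space on $\{r>r_1\}$ for each $r_1>r_+$, and define $L^2_{\mathrm{loc}}$ similarly. No cutoff is made at infinity.

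\begin{theo}\label{theo:ext}
Let $\varkappa=0$ and $\nu\ge0$. Assume \eqref{eq:timelike} and fix an admissible boundary condition.
\begin{enumerate}
\item For large $\lambda\in\Lambda$ and $f\in L^2$, the problem $\PP(\lambda)u=f$ has a unique finite energy solution $u=R(\lambda)f$. The family $R(\lambda):L^2_c\to\HH_{\mathrm{loc}}$ continues meromorphically to $\RS$, with poles of finite rank.
\item Every point of $\Omega\ZZ$ is a branch point of $R(\lambda)$. All but finitely many of them have infinite order.
\end{enumerate}
\end{theo}

The QNFs of an extremal black hole are defined as the poles of $R(\lambda)$. They are discrete in $\RS$, so it remains to describe them near the branch points. Let $E_{m,0}<E_{m,1}<\cdots$ be the eigenvalues of
\begin{equation}\label{eq:Am}
\frac1{\sin\theta}D_\theta\Delta_\theta\sin\theta D_\theta
+\frac{\Xi^2m^2(r_+^2+a^2\cos^2\theta)^2}{(r_+^2+a^2)^2\Delta_\theta\sin^2\theta}+\mu a^2\cos^2\theta
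\end{equation}
on functions on $\Sp$ with azimuthal number $m$. Put $V=1+a^2+6r_+^2$ and
\begin{equation}\label{eq:eta}
q_m=\frac{2\Xi ar_+m}{V(r_+^2+a^2)},\qquad
\eta_{m,j}^2=\frac14+\frac{E_{m,j}+\mu r_+^2}{V}-q_m^2 .
\end{equation}
For each $m$, only finitely many of the real numbers $\eta_{m,j}^2$ are negative.

\begin{theo}\label{theo:acc}
In the setting of Theorem \ref{theo:ext}, suppose that $\nu\ge1$, or that the boundary condition is Dirichlet, or that it is Robin with a real constant coefficient.
\begin{enumerate}
\item If $\eta_{m,j}^2=-\alpha^2$ with $\alpha>0$, then there is a sequence of QNFs
\[
\lambda_{m,j,n}=m\Omega+C_{m,j}\,e^{-\pi n/\alpha}\big(1+O(e^{-\pi n/(2\alpha)})\big),\qquad n\to\infty,
\]
where $C_{m,j}\ne0$ and
\begin{equation}\label{eq:angle}
\arg C_{m,j}=\frac\pi2+\frac1{4\alpha}\log\frac{\cosh\pi(q_m+\alpha)}{\cosh\pi(q_m-\alpha)}\in(0,\pi).
\end{equation}
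The corresponding modes have finite energy, are smooth up to the future horizon, and grow exponentially in time.
\item For every $m\in\ZZ$ and $Z>0$ there is $\sigma_1>0$ such that the sector
\[
\{0<|\lambda-m\Omega|<\sigma_1,\ |\arg(\lambda-m\Omega)-\pi/2|<Z\}\subset\RS
\]
issuing from the upper half-plane contains no QNFs other than members of these sequences.
\item $\eta_{m,0}^2<0$ for all but finitely many $m$.
\end{enumerate}
\end{theo}

Thus, on the plane cut along the rays $m\Omega-i[0,\infty)$, the set of accumulation points of QNFs is exactly $\{m\Omega:\eta_{m,0}^2<0\}$. Discreteness in $\CC$ fails for every extremal black hole and every $\nu\geq0$. It already fails for the frequencies in the upper half-plane, which are defined without any continuation.

The last result shows that \eqref{eq:timelike} cannot be weakened, even to a non-strict inequality.

\begin{theo}\label{theo:frame}
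Let $\varkappa\ge0$, $\nu\ge0$ and $|\Xi\omega+a|\ge1$, and impose the Dirichlet condition. There are real numbers $\lambda_n\to\lambda_*\in\RR$ and an $L^2$ orthonormal sequence $u_n$ in the energy space, vanishing in a fixed neighborhood of the horizon, such that
\[
\|\PP(\lambda_n)u_n\|_{L^2}\to0 .
\]
Hence no left inverse $L^2_c\to L^2_{\mathrm{loc}}$ of $\PP(\lambda)$ is meromorphic near $\lambda_*$ with poles of finite rank.
\end{theo}

In summary, for the Dirichlet condition and any $\nu\ge0$, \emph{the resolvent continues meromorphically to $\CC$ with poles of finite rank if and only if $\varkappa>0$ and $T$ is timelike at infinity.}

Two limitations should be noted. Theorem \ref{theo:acc} uses separation of variables, and accumulation is not decided here for other boundary conditions. Also, extremal QNFs are defined through the cutoff resolvent, and no characterization by regularity at the horizon is claimed in the lower half-plane.

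\subsection{Relation to previous works}

For nonextremal Kerr--AdS black holes, Warnick \cite{W2} proved discreteness at each fixed azimuthal number. Under the Hawking--Reall bound $a<r_+^2$ he proved it for all modes together, taking $T$ to be the horizon generator. Gannot \cite{G} removed that bound, using Vasy's method \cite{V} and his own theory of Bessel operators \cite{G2}. Both choices of $T$ satisfy \eqref{eq:timelike}. For Kerr--de Sitter, the freedom in choosing $T$ was studied by Petersen--Vasy \cite{PV}, through a convexity property of $r$ along null geodesics orthogonal to $T$. Lemma \ref{lem:convex} is the counterpart of that property. Given this lemma, the analysis of a nonextremal horizon follows \cite{G,V}. At infinity this paper uses Warnick's twisted derivatives \cite{W1}, with a logarithmic twist when $\nu=0$. On exact AdS, the boundary conditions for $\nu=0$ appear in Ishibashi--Wald \cite{IW}.

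For extremal horizons, Gajic--Warnick \cite{GW1} defined QNMs of the spherically symmetric Reissner--Nordstr\"om solution in a sector, using Gevrey regularity. The constructions for Kerr by Stucker \cite{S} and Gajic--Warnick \cite{GW2} assume a nonextremal horizon. Stucker combines complex scaling at flat infinity with microlocal propagation, and the same two tools are used below. Here the scaling takes place inside the ergoregion, and its angle must depend on the azimuthal number. Independence of the scaling is proved by the argument of Aguilar--Combes \cite{AC}.

Branch points at superradiant frequencies are familiar from the separated equations on extremal Kerr; see for instance \cite{CL}. Geometric sequences of unstable poles were found by Faulkner--Liu--McGreevy--Vegh \cite{FLMV} for charged scalars on extremal planar Reissner--Nordstr\"om--AdS, by matched asymptotics. Their mechanism is a violation of the Breitenlohner--Freedman bound of the near-horizon $\mathrm{AdS}_2$, which here reads $\eta_{m,j}^2<0$. Lemma \ref{lem:osc} is a rigorous version of such a matching for Kerr--AdS. Growing modes were constructed by different methods by Dold \cite{D} on nonextremal Kerr--AdS and by Zheng \cite{Z} on Reissner--Nordstr\"om--AdS; see also the numerical study \cite{DMRS}. Theorem \ref{theo:frame} uses the potential well at infinity that underlies the quasimodes of \cite{HS,G3}.

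\section{Preliminaries}

\subsection{Microlocal preliminaries}

Write $D=-i\partial$. Norms without a subscript are $L^2$ norms. The following statement combines microlocal ellipticity with propagation of singularities under complex absorption; see \cite[Section 2.5]{V} or \cite[Theorem E.47]{DZ}.

\begin{prop}\label{prop:prop}
Let $P$ be a second order differential operator with smooth coefficients and principal symbol $p$, where $\Im p\ge0$ everywhere or $\Im p\le0$ everywhere. Let $\psi\in C_c^\infty$. Suppose that the integral curve of $H_{\Re p}$ through each point of $\{p=0\}\setminus0$ over $\supp\psi$ meets $\{p\ne0\}$ in both time directions. Then there are $\tilde\psi\in C_c^\infty$ and $C$ such that
\[
\|\psi u\|_{H^1}\le C\big(\|\tilde\psi Pu\|+\|\tilde\psi u\|\big)
\]
whenever $u$ is locally in $H^1$ and $Pu$ is locally in $L^2$.
\end{prop}

\subsection{Meromorphic families}\label{subsect:mero}

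A meromorphic family of operators is \emph{finitely meromorphic} if the coefficients of its polar parts have finite rank. The following facts will be used; see \cite{GS}, \cite[Appendix C]{DZ} and \cite[Theorem 19.1.5]{H}.
\begin{enumerate}
\item[(F1)] Suppose a holomorphic family of Fredholm operators on a connected complex manifold is invertible at one point. Then it is invertible outside a proper analytic subset, hence on a connected dense open set. In dimension one the inverse is finitely meromorphic.
\item[(F2)] If $\mathcal E(\lambda)$ is a finitely meromorphic family of compact operators on a connected Riemann surface and $1+\mathcal E(\lambda)$ is invertible at one point, then $(1+\mathcal E(\lambda))^{-1}$ is finitely meromorphic.
\item[(F3)] The index is locally constant in a continuous family of operators with closed range and finite dimensional kernel.
\end{enumerate}

\section{Kerr--AdS spacetime}\label{sect:kerr}

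Set
\[
\Delta_r=(r^2+a^2)(1+r^2)-2Mr,\qquad \Delta_\theta=1-a^2\cos^2\theta,\qquad \varrho^2=r^2+a^2\cos^2\theta .
\]
Assume that $\Delta_r$ has a positive root, and let $r_+$ be the largest one. On $\RR_t\times(r_+,\infty)\times\Sp$ the dual metric is given by
\[
\varrho^2g^{-1}=-\Delta_r\partial_r^2-\Delta_\theta\partial_\theta^2
-\frac{\Xi^2}{\Delta_\theta\sin^2\theta}(a\sin^2\theta\,\partial_t+\partial_\phi)^2
+\frac{\Xi^2}{\Delta_r}\big((r^2+a^2)\partial_t+a\partial_\phi\big)^2 .
\]
The assumption $a\ge0$ is harmless, since $\phi\mapsto-\phi$ changes the sign of $a$. The surface gravity is $\varkappa=\Delta_r'(r_+)/(2\Xi(r_+^2+a^2))$. As $r\to\infty$,
\[
r^{-2}g(T,T)\to\Xi^{-3}\big(\Delta_\theta-(\Xi\omega+a)^2\sin^2\theta\big).
\]
Since $\sin^2\theta\le\Delta_\theta$, with equality on the equator, this gives the criterion \eqref{eq:timelike}. Until Section \ref{sect:frame} it is assumed that \eqref{eq:timelike} holds. Equivalently, $|\omega|<1-a\omega$.

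\subsection{Klein--Gordon equation}

All $L^2$ spaces use the measure $dr\,dS$, where $dS$ is the round measure on $\Sp$. On the slice $t=0$,
\begin{equation}\label{eq:P}
P(\lambda)=D_r\Delta_rD_r+\mu r^2-\frac{K^2}{\Delta_r}+A(\lambda),
\end{equation}
where
\begin{gather*}
K=h(r)D_\phi+\Xi(r^2+a^2)\lambda,\qquad h(r)=\Xi\big((r^2+a^2)\omega-a\big),\\
A(\lambda)=\frac1{\sin\theta}D_\theta\Delta_\theta\sin\theta D_\theta
+\frac{\Xi^2\big(D_\phi-a\sin^2\theta\,(\lambda+\omega D_\phi)\big)^2}{\Delta_\theta\sin^2\theta}+\mu a^2\cos^2\theta .
\end{gather*}
The orthogonal projection onto $\ker(D_\phi-m)$ is denoted by $\Pi_m$. The coefficient of $-\lambda^2$ in $P(\lambda)$ is
\begin{equation}\label{eq:G}
G=\Xi^2\Big(\frac{(r^2+a^2)^2}{\Delta_r}-\frac{a^2\sin^2\theta}{\Delta_\theta}\Big)
\ge\Xi^2\Big(\frac{r^2+a^2}{1+r^2}-a^2\Big)\ge c>0 .
\end{equation}
The principal symbol of $P(\lambda)$ is
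\[
p=\Delta_r\xi_r^2-\frac{h^2}{\Delta_r}\xi_\phi^2+p_1,\qquad
p_1=\Delta_\theta\xi_\theta^2+\frac{\Xi^2(1-a\omega\sin^2\theta)^2}{\Delta_\theta\sin^2\theta}\xi_\phi^2 .
\]
Observe that $1-a\omega\sin^2\theta\ge(1-a\omega)(1-a\cos^2\theta)>0$ and that
\[
(1-a\cos^2\theta)^2-\Delta_\theta\sin^2\theta=(1-a)^2\cos^2\theta\ge0 .
\]
So $p_1$ is positive definite on $T^*\Sp$, and
\begin{equation}\label{eq:p1}
p_1\ge c_1\xi_\phi^2,\qquad c_1=\Xi^2(1-a\omega)^2>\Xi^2\omega^2=\lim_{r\to\infty}h^2/\Delta_r .
\end{equation}
Fix a large $r_0\ge2$ such that $p\ge\Delta_r\xi_r^2+cp_1$ for $r\ge r_0$, with $c>0$. The slice is covered by
\[
X_1=\{r<r_0+3\},\qquad X_2=\{r>r_0\}.
\]

\subsection{Null geodesics orthogonal to $T$}

\begin{lem}\label{lem:convex}
On $\{p=0\}\setminus0$ over $r>r_+$, if $H_pr=0$ then $H_p^2r<0$. No forward or backward half-trajectory in this set stays over a compact subset of $\{r>r_+\}$.
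\end{lem}

\begin{proof}
The quantities $\xi_\phi$ and $p_1$ are conserved, and $p_1>0$ on the set in question. With $F(r)=h^2\xi_\phi^2-p_1\Delta_r$, one has $(H_pr)^2=4F$ and $H_p^2r=2F'$ on $\{p=0\}$. It suffices to show that $(r^{-2}F)'<0$. Since $h(0)^2=c_1a^2$,
\[
\frac F{r^2}=\xi_\phi^2\Big((\Xi^2\omega^2-c_1)r^2+\mathrm{const}+\frac{2Mc_1}r\Big)-(p_1-c_1\xi_\phi^2)\frac{\Delta_r}{r^2}.
\]
The first bracket has negative derivative by \eqref{eq:p1}. Moreover $r^3(r^{-2}\Delta_r)'=2(r^4+Mr-a^2)$ is increasing and nonnegative at $r_+$, so it is positive for $r>r_+$. The coefficients $\xi_\phi^2$ and $p_1-c_1\xi_\phi^2$ are nonnegative and not both zero. This proves the first claim.

It follows that $r$ is eventually monotone along any half-trajectory. If one stayed over a compact set, its limit set would be a nonempty invariant set on which $r$ is constant. This contradicts the first claim.
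\end{proof}

\subsection{Extremal parameters}\label{subsect:extparam}

Suppose $\varkappa=0$, and put $x=r-r_+$. Then $\Delta_r=x^2(V+4r_+x+x^2)$. The vanishing of $r\Delta_r'-\Delta_r$ at $r_+$ reads $a^2=(1+a^2)r_+^2+3r_+^4$. Hence
\begin{equation}\label{eq:extremal}
a>r_+^2,\qquad Vr_+^2=a^2+3r_+^4<2a^2 .
\end{equation}
The first inequality gives $a/(r_+^2+a^2)>1/(1+a)>\omega$. Thus $\Omega>0$ and $h(r_+)\ne0$.

Let $y=\sqrt V\int\Delta_r^{-1/2}\,dr$, normalized by $e^y=x+O(x^2)$. Then $r$ is a holomorphic function of $e^y$ near $0$. Up to a constant factor, $u\mapsto v=\Delta_r^{1/4}u$ is unitary from $L^2(dr)$ to $L^2(dy)$. It transforms $P(\lambda)$ into
\[
Q(\lambda)=VD_y^2+V\Delta_r^{-1/4}\partial_y^2(\Delta_r^{1/4})+\mu r^2-\frac{K^2}{\Delta_r}+A(\lambda).
\]
The second term is holomorphic in $e^y$ and equals $V/4$ at $e^y=0$.

On the range of $\Pi_m$, put
\begin{equation}\label{eq:eps}
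\sigma=\lambda-m\Omega,\qquad \varepsilon=-2i\,\Xi V^{-1}(r_+^2+a^2)\,\sigma,\qquad \zeta=\varepsilon e^{-y},
\end{equation}
with $\arg\varepsilon=\arg\sigma-\pi/2$. The upper half-plane is $|\arg\varepsilon|<\pi/2$. Since
\[
K=\Xi(r^2+a^2)\sigma+\Xi am\,\frac{r^2-r_+^2}{r_+^2+a^2},
\]
there is an affine function $q(\sigma)$ with $q(0)=q_m$ such that
\begin{equation}\label{eq:K}
\frac K{\sqrt{V\Delta_r}}=\frac{i\zeta}2+q(\sigma)+O(e^y).
\end{equation}
Therefore, on the range of $\Pi_m$,
\begin{equation}\label{eq:Q}
Q(\lambda)=V\Big(D_y^2+\frac{\zeta^2}4-iq(\sigma)\zeta+U(e^y,\sigma)\Big)+A(\lambda).
\end{equation}
Here $U$ is holomorphic in $e^y$ near $0$, polynomial in $\sigma$, and $U(0,0)=1/4+\mu r_+^2/V-q_m^2$.

\section{Microlocal study of $P(\lambda)$}\label{sect:inner}

This section constructs a resolvent $R_1(\lambda)$ on $X_1$, with a Dirichlet condition at $r=r_0+3$.

\subsection{Nonextremal horizons}

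Let $\varkappa>0$. Use coordinates $t^\star=t+F_t(r)$ and $\phi^\star=\phi+F_\phi(r)$ as in \cite[Section 4.2]{G}. Thus $F_t'-\Xi(r^2+a^2)/\Delta_r$ and $F_\phi'-\Xi a/\Delta_r$ are smooth at $r_+$, the covector $dt^\star$ is timelike, and $F_t=F_\phi=0$ for $r\ge r_0$. The metric extends across the horizon. In the nonextremal case $P(\lambda)$ always acts on
\[
X=\{t^\star=0,\ r>r_+-\delta\},
\]
with $\delta>0$ small, and $X_1$ is a subset of $X$. Sobolev regularity is understood up to the boundary. The formal adjoint of $P(\lambda)$ is $P(\bar\lambda)$.

After a smooth $r$-dependent rotation in $\phi^\star$, the principal symbol becomes
\[
p=\Delta_r\xi_r^2-2h\,\xi_r\xi_\phi+p_1 .
\]
Hence $\xi_r\ne0$ on the characteristic set. Its image in the cosphere bundle splits into $\Sigma_\pm$ according to the sign of $\xi_r$. Let $L_\pm=\Sigma_\pm\cap\{r=r_+,\ p_1=0\}$.

\begin{lem}\label{lem:flow}
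For the flow of $|\xi_r|^{-1}H_p$, the set $L_+$ is a source. Every trajectory in $\Sigma_+\setminus L_+$ tends to $L_+$ in the backward direction and reaches $r=r_+-\delta$ in the forward direction. The same holds on $\Sigma_-$ with the directions reversed.
\end{lem}

\begin{proof}
By symmetry it suffices to consider $\Sigma_+$. There
\[
H_p\xi_r^{-1}=\Delta_r'-2h'\xi_\phi/\xi_r,\qquad
\xi_r^{-1}H_p(p_1/\xi_r^2)=2\big(\Delta_r'-2h'\xi_\phi/\xi_r\big)\,p_1/\xi_r^2 .
\]
The function $p_1/\xi_r^2$ is a quadratic defining function of $L_+$ in $\Sigma_+$, and the bracket equals $\Delta_r'(r_+)>0$ on $L_+$. So $L_+$ is a source.

Next, $\xi_rH_pr=\Delta_r\xi_r^2-p_1$ on $\{p=0\}$, which is negative in $\{r\le r_+\}\setminus L_+$. Together with Lemma \ref{lem:convex}, this shows that every critical point of $r$ on a trajectory outside $L_+$ is a nondegenerate maximum. Thus $r$ is eventually monotone in each direction. If the trajectory does not reach $r=r_+-\delta$ in a given direction, then $r$ is constant on its compact limit set, which must therefore lie in $L_+$. The trajectory cannot reach $r=r_+-\delta$ backward, and it cannot tend to a source forward.
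\end{proof}

\begin{prop}\label{prop:innersub}
Let $k\ge0$ and $\Im\lambda>-\varkappa(k+1/2)$. If $u\in H^{k+1}(X_1)$ vanishes at $r=r_0+3$ and $P(\lambda)u\in H^{k'}(X_1)$ with $k'\ge k$, then $u\in H^{k'+1}(X_1)$ and
\begin{equation}\label{eq:innersub}
\|u\|_{H^{k'+1}}\le C\big(\|P(\lambda)u\|_{H^{k'}}+\|u\|\big).
\end{equation}
For large $\Im\lambda$ the Dirichlet problem has an inverse $R_1(\lambda):L^2(X_1)\to H^1(X_1)$, of norm $O(1/\Im\lambda)$.
\end{prop}

\begin{proof}
The argument is that of \cite[Sections 5 and 7.1]{G}, with Lemma \ref{lem:flow} as the dynamical input. At $L_\pm$ the principal symbol of $(P(\lambda)-P(\lambda)^*)/2i$ is $-2\Xi(r_+^2+a^2)\,\xi_r\Im\lambda$, for every $\omega$. So the radial estimates \cite[Propositions 2.3 and 2.4]{V} hold with threshold $s_*=1/2-\Im\lambda/\varkappa$. They state that $P(\lambda)u\in H^{s-1}$ implies $u\in H^s$ microlocally near $L_\pm$, with the corresponding estimate, in each of two cases:
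\begin{enumerate}
\item $u\in H^{s'}$ near $L_\pm$ for some $s'$ with $s_*<s'\le s$;
\item $s<s_*$ and $u\in H^s$ in a punctured neighborhood of $L_\pm$.
\end{enumerate}
Apply the first case with $s'=k+1$ and $s=k'+1$. By Lemma \ref{lem:flow}, the regularity propagates to all of $\Sigma_\pm$. Elliptic estimates apply off $\Sigma_\pm$ and at $r=r_0+3$. In $r<r_+$ the operator is strictly hyperbolic with respect to $r$, so the estimate extends up to $r=r_+-\delta$ \cite[Section 23.2]{H}. This proves \eqref{eq:innersub}.

Now apply the energy identity on spacetime, with the unit normal of the slices as multiplier, to the function $\Phi$ with $T\Phi=-i\lambda\Phi$ that equals $u$ on $X_1$. The multiplier is $T$-invariant, so the energy grows at the rate $2\Im\lambda$. The flux through $r=r_0+3$ vanishes, because the multiplier is tangent to this hypersurface and $\Phi=0$ on it. The flux through the spacelike hypersurface $r=r_+-\delta$ is nonnegative. For $u\in C^2$ and large $\Im\lambda$, the bulk terms can be absorbed, and
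\[
\|u\|_{H^1}+|\lambda|\|u\|\le C(\Im\lambda)^{-1}\|P(\lambda)u\| .
\]
The same estimate holds for $P(\bar\lambda)$ if $u$ vanishes near $r=r_+-\delta$.

Kernel elements are smooth, so the kernel is trivial. The range is closed by \eqref{eq:innersub}. If $v\in L^2$ is orthogonal to the range, then its extension by zero to $r<r_+-\delta$ solves $P(\bar\lambda)v=0$. By hyperbolicity $v=0$ for $r<r_+$, and by Lemma \ref{lem:flow} it is microlocally smooth off $L_\pm$. By ellipticity it is smooth up to $r=r_0+3$ and vanishes there. The second radial estimate, whose threshold is now $1/2+\Im\lambda/\varkappa$, gives $v\in C^2$. Thus $v=0$. The norm bound holds for smooth data by the energy estimate, and in general by density.
\end{proof}

\subsection{Extremal horizons: energy estimate}

In the rest of this section $\varkappa=0$. Let $\VV_m$ be the space of $v\in H^1_0\big((-\infty,y(r_0+3))\times\Sp\big)$ with $\Pi_mv=v$ and $e^{-y}v\in L^2$. In terms of $u=\Delta_r^{-1/4}v$, this is the condition \eqref{eq:finiteenergy}. The inclusion $\VV_m\subset L^2$ is compact.

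\begin{lem}\label{lem:energy}
There are $C_0$ and $C$, independent of $m$, such that
\[
\|v\|_{\VV_m}\le C(\Im\lambda)^{-1}\|Q(\lambda)v\|
\]
whenever $\Im\lambda\ge C_0$, $v\in\VV_m$ and $Q(\lambda)v\in L^2$.
\end{lem}

\begin{proof}
Put $\varsigma(r)=\lambda+m\big(\omega-a/(r^2+a^2)\big)$, so that $K=\Xi(r^2+a^2)\varsigma$. On the range of $\Pi_m$,
\[
P(\lambda)=D_r\Delta_rD_r+\frac1{\sin\theta}D_\theta\Delta_\theta\sin\theta D_\theta+\frac{b_0m^2}{\sin^2\theta}+b_1m\varsigma-G\varsigma^2+\mu\varrho^2 .
\]
Here $b_0=\Xi^2\varrho^4/(\Delta_\theta(r^2+a^2)^2)\ge c>0$ and $b_1$ is real. By \eqref{eq:G}, $G$ is comparable to $x^{-2}$ on $X_1$. Let
\[
\mathcal N=\int_{X_1}\Big(\Delta_r|\partial_ru|^2+\Delta_\theta|\partial_\theta u|^2+\frac{b_0m^2}{\sin^2\theta}|u|^2+G|\varsigma u|^2\Big)\,dr\,dS .
\]
Since $\Im\varsigma=\Im\lambda$, integration by parts gives
\[
-\Im\langle P(\lambda)u,\varsigma u\rangle=(\Im\lambda)\big(\mathcal N+\mu\|\varrho u\|^2\big)-\Im\int_{X_1}\Delta_r\varsigma'\,\partial_ru\,\bar u\,dr\,dS .
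\]
The last term is $O(\mathcal N)$ because $|\varsigma'|\le C|m|$. Also $(\Im\lambda)^2\|u\|^2\le\|\varsigma u\|^2\le C\mathcal N$. For large $\Im\lambda$ it follows that $(\Im\lambda)\,\mathcal N\le C\|P(\lambda)u\|\,\mathcal N^{1/2}$. Finally, $\|v\|_{\VV_m}^2\le C\mathcal N$.
\end{proof}

\subsection{Complex scaling at a fixed azimuthal number}\label{subsect:scaling}

Fix $r_1\in(r_+,r_0)$ and $Z\ge1$. Take $\tau_1<y(r_1)$ so negative that the coefficients of $Q(\lambda)$ are holomorphic near $\{\Re y\le\tau_1\}$. Choose a smooth nonincreasing function $\vartheta$ with
\[
\vartheta=0\ \text{on }[\tau_1,\infty),\qquad \vartheta>0\ \text{on }(-\infty,\tau_1),\qquad \vartheta=1\ \text{near }-\infty,\qquad Z|\vartheta'|\le1/4 .
\]
For $|z|<Z$, let $Q_z(\lambda)$ be the restriction of $Q(\lambda)$ to the contour $y=\tau+z\vartheta(\tau)$. Thus $D_y$ is replaced by $(1+z\vartheta')^{-1}D_\tau$. The deformed part of the contour stays in $\{\Re y\le\tau_1\}$. The space $\VV_m$ is now defined using $\tau$ in place of $y$.

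\begin{lem}\label{lem:scaling}
The operators $Q_z(\lambda):\VV_m\to\VV_m^*$ form a holomorphic Fredholm family of index zero on
\[
\mathcal U=\{(z,\log\varepsilon):|z|<Z,\ |\arg\varepsilon-\Im z|<\pi/2\}.
\]
The operator $1_{r>r_1}Q_z(\lambda)^{-1}1_{r>r_1}$ does not depend on $z$ where it is defined. As $Z\to\infty$ it gives a finitely meromorphic function of $\log\varepsilon\in\CC$, with values in the operators from $L^2$ to $H^1$ on $\{r_1<r<r_0+3\}$.
\end{lem}

\begin{proof}
Let $\varphi_0=\arg\varepsilon-\Im z\in(-\pi/2,\pi/2)$. By \eqref{eq:Q}, the potential near $\tau=-\infty$ is a positive multiple of $e^{2i\varphi_0}e^{-2\tau}$, plus $O(e^{-\tau})$. Choose a smooth $\varphi(\tau)$ with values between $0$ and $\varphi_0$, equal to $0$ where $\vartheta\ne1$ and to $\varphi_0$ near $-\infty$. In $\langle Q_zv,e^{i\varphi}v\rangle$, the coefficients of the radial and angular Dirichlet forms have real parts bounded below by a positive constant. Near $-\infty$ the same is true of the coefficient of $e^{-2\tau}|v|^2$. The remaining terms are $O(\|v\|_{\VV_m}\|v\|)$. Hence
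\[
\Re\langle Q_z(\lambda)v,e^{i\varphi}v\rangle\ge c\|v\|_{\VV_m}^2-C\|v\|^2 .
\]
The Lax--Milgram lemma and the compactness of $\VV_m\subset L^2$ give the first claim.

By Lemma \ref{lem:energy}, the family is invertible for $z=0$ and $\Im\lambda\ge C_0$. Since $\mathcal U$ is convex, (F1) shows that the set $\mathcal U'$ of points of invertibility is connected and dense. For real $z$, the operator $Q_z$ is the pullback of $Q_0$ by a diffeomorphism that preserves $\VV_m$ and is the identity on $\{r>r_1\}$. So the $z$-derivative of the cutoff inverse vanishes on an open subset of $\mathcal U'$, and therefore on all of $\mathcal U'$. For fixed $\log\varepsilon$, the slice of $\mathcal U'$ is either empty or a convex set minus a discrete subset. In particular it is connected, which proves independence of $z$.

For a dense set of $z$, the family $Q_z(\cdot)$ is invertible somewhere. Its inverse is then finitely meromorphic on the strip $|\arg\varepsilon-\Im z|<\pi/2$. These strips cover $\{|\arg\varepsilon|<Z\}$, and the cutoff inverses agree on overlaps. Different choices of $Z$ and $\vartheta$ give continuations of the same function, so $Z$ may be taken arbitrarily large.
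\end{proof}

\subsection{Summation over azimuthal numbers}

\begin{prop}\label{prop:innerext}
For $\Im\lambda\ge C_0$, the Dirichlet problem on $X_1$ with data $f\in L^2$ has a unique finite energy solution $R_1(\lambda)f$. For every $r_1\in(r_+,r_0)$,
\[
\|R_1(\lambda)f\|_{H^1(r>r_1)}\le C(\Im\lambda)^{-1}\|f\| .
\]
As an operator from $L^2$ to $H^1$ on $\{r_1<r<r_0+3\}$, the family $R_1(\lambda)$ continues finitely meromorphically to $\RS$. For each $m$, the family $R_1(\lambda)(1-\Pi_m)$ also continues finitely meromorphically across $m\Omega$.
\end{prop}

\begin{proof}
The statements for $\Im\lambda\ge C_0$ follow from Lemmas \ref{lem:energy} and \ref{lem:scaling} by summing over $m$. Fix $\lambda_0\in\RS$. By Lemma \ref{lem:scaling}, it suffices to show that the summands with $|m|$ large are holomorphic and uniformly bounded in a fixed neighborhood of $\lambda_0$.

The point $\lambda_0$ is joined to the upper half-plane by a compact path. Hence $\arg\varepsilon\to\pm\pi/2$ as $m\to\pm\infty$, uniformly near $\lambda_0$. So the single value $z=\pm i\pi/4$ can be used for all large $\pm m$. The claim is that, for $v\in\VV_m$ with $f=Q_z(\lambda)v\in L^2$,
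\begin{equation}\label{eq:largem}
\|v\|_{H^1}^2\le C\big(\|f\|^2+\|v\|_{H^1}\|v\|\big),
\end{equation}
uniformly for $|m|$ large and $\lambda$ near $\lambda_0$. Since $|m|\|v\|\le\|v\|_{H^1}$, this gives $\|v\|_{H^1}\le C\|f\|$ for large $|m|$. The index is zero, so $Q_z(\lambda)$ is then invertible with a uniform bound.

To prove \eqref{eq:largem}, split $v$ into three pieces by a partition of unity in $\tau$.

\emph{Near the horizon.} Where $\vartheta=1$,
\[
-K^2/\Delta_r=\pm i\,m^2e^{-2\tau}\big(h(r_+)^2/V+O(e^\tau)+O(|m|^{-1})\big).
\]
Recall that $h(r_+)\ne0$. If $\psi$ equals one near $-\infty$ and is supported sufficiently far to the left, then
\[
\Re\big(e^{\mp i\pi/4}\langle Q_z(\lambda)\psi v,\psi v\rangle\big)\ge c\|\psi v\|_{H^1}^2-C\|v\|_{H^1}\|v\| .
\]
As $\|[Q_z,\psi]v\|\le C\|v\|_{H^1}$, this bounds $\|\psi v\|_{H^1}^2$ by the right side of \eqref{eq:largem}.

\emph{Near $r=r_0+3$.} If $\psi$ is supported in $\{r>r_0\}$, the same bound follows because $p$ is positive definite there.

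\emph{In between.} Regard $Q_z(\lambda_0)$ as a differential operator in all three variables. Its principal symbol is
\[
p_z=\frac{V\xi_\tau^2}{(1+z\vartheta')^2}+p_1-F(\tau+z\vartheta)\,\xi_\phi^2,\qquad F=h^2/\Delta_r .
\]
One has $\partial_y\log F=-2+O(e^{\Re y})$, and $F>0$ for real $y$ near $-\infty$. If $\tau_1$ was chosen sufficiently negative, then $\mp\arg F(\tau+z\vartheta)\in(0,\pi)$ for $\tau<\tau_1$. Also $\pm\Im(1+z\vartheta')^{-2}\ge0$, because $\vartheta'\le0$. Thus $\pm\Im p_z\ge0$ everywhere.

If $\tau<\tau_1$ and $\Im p_z=0$, then $\xi_\phi=0$, and so $\Re p_z>0$ off the zero section. The characteristic set therefore lies over the compact set $\{\tau\ge\tau_1,\ r\le r_0\}$, where $H_{\Re p_z}=H_p$. By Lemma \ref{lem:convex}, every trajectory leaves the characteristic set in both directions. Proposition \ref{prop:prop} now gives, for $\psi$ compactly supported in the interior,
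\[
\|\psi v\|_{H^1}\le C\big(\|f\|+|\lambda-\lambda_0|\,\|v\|_{H^1}+\|v\|\big).
\]

Adding the three estimates proves \eqref{eq:largem} near $\lambda_0$. The argument applies equally when $\lambda_0$ lies over a point of $\Omega\ZZ$. Only the $m$th summand is branched at $m\Omega$, so the last statement follows too.
\end{proof}

\section{The anti-de Sitter end}\label{sect:ads}

\subsection{Function spaces}

On $X_2$, set $w=r^{\nu-3/2}$ if $\nu>0$, and $w=r^{-3/2}\log r$ if $\nu=0$. In both cases $(D_rr^4D_r+\mu r^2)w=0$. Since $\Delta_r=r^4+O(r^2)$,
\begin{equation}\label{eq:twist}
D_r\Delta_rD_r+\mu r^2=w^{-1}D_r\Delta_rw^2D_rw^{-1}+W(r),
\end{equation}
with $W$ real and bounded. The energy space $\HH^1(X_2)$ is defined by the norm
\[
\|u\|_{\HH^1}^2=\int_{X_2}\big(\Delta_rw^2|\partial_r(u/w)|^2+|\nabla_{\Sp}u|^2+|u|^2\big)\,dr\,dS .
\]
For $\nu>0$ this is the space used in \cite{W1,G}. Put $\|u\|_\lambda^2=\|u\|_{\HH^1}^2+|\lambda|^2\|u\|^2$.

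\begin{lem}\label{lem:trace}
For $u\in\HH^1(X_2)$, the limit $\gamma_-u=\lim_{r\to\infty}u/w$ exists in $L^2(\Sp)$. It vanishes if $\nu\ge1$. The inclusion $\HH^1(X_2)\subset L^2$ and the map $\gamma_-:\HH^1(X_2)\to L^2(\Sp)$ are compact. If $s=0$ or $0<s<\nu$, then
\[
\|\gamma_-u\|_{H^s}^2\le o(1)\|u\|_\lambda^2\qquad\text{as }|\lambda|\to\infty .
\]
If $\nu>1/2$, then also $|\lambda|\|\gamma_-u\|^2\le o(1)\|u\|_\lambda^2$.
\end{lem}

\begin{proof}
The integral $I(r)=\int_r^\infty(\Delta_rw^2)^{-1}dr$ is finite. It is comparable to $r^{-2\nu}$ if $\nu>0$, and to $1/\log r$ if $\nu=0$. For a function $f(r)$ with $\mathcal D=\int\Delta_rw^2|(f/w)'|^2dr<\infty$, Cauchy--Schwarz shows that the limit exists and that
\begin{equation}\label{eq:cs}
|\gamma_-f-f(r)/w(r)|^2\le I(r)\,\mathcal D .
\end{equation}
The same holds for functions with values in $L^2(\Sp)$. If $\nu<1$, then $w\in L^2$ and $\|u(r,\cdot)\|\le Cw(r)\|u\|_{\HH^1}$. If $\nu\ge1$, then $w\notin L^2$, which forces $\gamma_-u=0$ and $\|u(r,\cdot)\|\le Cr^{-3/2}\|u\|_{\HH^1}$. In either case the $L^2$ tails are uniformly small, so Rellich's theorem gives compactness of the inclusion.

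For $\kappa\ge1$, average \eqref{eq:cs} over $[\kappa r_0,2\kappa r_0]$ with weight $w^2$. The result is
\[
|\gamma_-f|^2\le C\,I(\kappa r_0)\big(\mathcal D+\kappa^2\|f\|^2\big).
\]
Apply this to the spherical harmonic components of degree $\ell$, with $\kappa^2=1+\ell(\ell+1)+|\lambda|^2$. This gives the two estimates. The estimate with $s=0$ and the compact inclusion imply that $\gamma_-$ is compact.
\end{proof}

\subsection{Boundary conditions}\label{subsect:bc}

Formally set $\gamma_+u=\lim_{r\to\infty}\Delta_rw^2\partial_r(u/w)$. For $0<\nu<1$ the traces $\gamma_\pm$ are those of \cite{G}. A boundary condition is \emph{admissible} if it is of one of the following types.
\begin{enumerate}
\item[(D)] The Dirichlet condition $\gamma_-u=0$, for any $\nu\ge0$. It is automatic if $\nu\ge1$.
\item[(R)] The condition $\gamma_+u+(B_0+\lambda B_1)\gamma_-u=0$, for $0\le\nu<1$. Here $B_0:H^s(\Sp)\to H^{-s}(\Sp)$ is bounded, with $s=0$ or $0<s<\nu$, and $B_1$ is bounded on $L^2(\Sp)$. If $\nu\le1/2$, it is required that $\Im\langle B_1f,f\rangle\le0$ for all $f$.
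\item[(O)] The oblique condition $\gamma_+u+B_0\gamma_-u=0$, for $\nu=1/2$. Here $B_0$ is a first order differential operator, and the Lopatinski\u{\i} condition with parameter in $\Lambda$ is required.
\end{enumerate}
The Robin conditions in Theorem \ref{theo:acc} are those of type (R) with $B_0\in\RR$ and $B_1=0$.

This list contains the parameter-elliptic conditions of \cite[Theorem 2]{G}. Their principal parts do not depend on $\lambda$. At zero tangential frequency, the Lopatinski\u{\i} condition therefore forces either the Dirichlet condition or a nowhere vanishing coefficient of $\gamma_+$ in the principal part. After division by that coefficient, one obtains (R) if $\nu\ne1/2$ and (O) if $\nu=1/2$.

Let $\mathfrak q_\lambda(u,v)$ be the form obtained from $\langle P(\lambda)u,v\rangle$ by inserting \eqref{eq:twist} and integrating the second order terms by parts once, omitting boundary terms. Let $\dot\HH(X_2)$ consist of the $u\in\HH^1(X_2)$ that vanish at $r=r_0$, and that satisfy $\gamma_-u=0$ in case (D). Define $\PP_2(\lambda):\dot\HH(X_2)\to\dot\HH(X_2)^*$ by
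\begin{equation}\label{eq:form}
\langle\PP_2(\lambda)u,v\rangle=\mathfrak q_\lambda(u,v)+\langle(B_0+\lambda B_1)\gamma_-u,\gamma_-v\rangle ,
\end{equation}
where absent operators $B_j$ are zero. This is the weak form of the boundary value problem. On the whole slice, $\PP(\lambda)$ acts by \eqref{eq:form} near infinity and as $P(\lambda)$ elsewhere.

\subsection{Elliptic estimates}

\begin{prop}\label{prop:outer}
For an admissible boundary condition, $\PP_2(\lambda)$ is Fredholm for all $\lambda\in\CC$, and $R_2(\lambda)=\PP_2(\lambda)^{-1}$ is finitely meromorphic. For large $\lambda\in\Lambda$ the inverse exists and $\|R_2(\lambda)\|_{L^2\to\HH^1}\le C/|\lambda|$.
\end{prop}

\begin{proof}
On $X_2$ one has $P(\lambda)=P(0)+\lambda bD_\phi-\lambda^2G$, where $b(r,\theta)$ and $G$ are real and bounded. By Lemma \ref{lem:trace}, $\PP_2(\lambda)-\PP_2(\lambda')$ is compact. In view of (F1), it suffices to prove the last statement.

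By the choice of $r_0$, the form $\mathfrak q_0$ is symmetric and $\mathfrak q_0(u,u)\ge c\|u\|_{\HH^1}^2-C\|u\|^2$. For large $\lambda\in\Lambda$, \eqref{eq:G} gives
\[
-\Im\big(\bar\lambda\,\mathfrak q_\lambda(u,u)\big)=(\Im\lambda)\big(\mathfrak q_0(u,u)+|\lambda|^2\langle Gu,u\rangle\big)\ge c|\lambda|\,\|u\|_\lambda^2 .
\]
In case (R), the contribution of $B_0$ to the left side is $o(|\lambda|)\|u\|_\lambda^2$ by Lemma \ref{lem:trace}. The contribution of $B_1$ is $-|\lambda|^2\Im\langle B_1\gamma_-u,\gamma_-u\rangle$. It is nonnegative if $\nu\le1/2$, and $o(|\lambda|)\|u\|_\lambda^2$ if $\nu>1/2$. The Lax--Milgram lemma settles cases (D) and (R).

In case (O), use the unknown $ru$ and the coordinate $1/r$. Then $\HH^1$ becomes the ordinary space $H^1$, and the problem is a smooth parameter-elliptic boundary value problem. By \cite{AV}, for large $\lambda\in\Lambda$ it is uniquely solvable in $H^2$ for interior data $f\in L^2$ and boundary data in $H^{1/2}$. For zero boundary data, $|\lambda|\|u\|_{\HH^1}\le C\|f\|$. By case (D), the problem reduces to inverting the sum of $B_0$ and the Dirichlet-to-Neumann map. This is an elliptic pseudodifferential operator on $\Sp$, so its invertibility does not depend on the Sobolev order. Hence the weak problem is invertible as well.
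\end{proof}

\section{Fredholm property and meromorphy}\label{sect:fredholm}

Choose a smooth radial partition of unity $\chi_1+\chi_2=1$, with $\chi_1=1$ for $r\le r_0+1$ and $\chi_1=0$ for $r\ge r_0+2$. Choose radial cutoffs $\tilde\chi_j$ supported in $X_j$ and equal to one near $\supp\chi_j$. Set
\[
\mathcal Q(\lambda)=\sum_{j=1}^2\tilde\chi_jR_j(\lambda)\chi_j,\qquad
\mathcal E(\lambda)=\sum_{j=1}^2[P,\tilde\chi_j]R_j(\lambda)\chi_j ,
\]
so that $\PP(\lambda)\mathcal Q(\lambda)=1+\mathcal E(\lambda)$. The commutators are first order operators independent of $\lambda$. They are supported in the elliptic region $X_1\cap X_2$, away from $\supp\chi_j$. Hence $\mathcal E(\lambda)$ maps into $C_c^\infty(X_1\cap X_2)$ and is compact on $L^2$. By Propositions \ref{prop:innersub}, \ref{prop:innerext} and \ref{prop:outer},
\begin{equation}\label{eq:small}
\|\mathcal E(\lambda)\|_{L^2\to L^2}=O(|\lambda|^{-1})\qquad\text{for large }\lambda\in\Lambda .
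\end{equation}

For such $\lambda$ there is also uniqueness. Suppose $\PP(\lambda)u=0$, where $u$ lies in the energy space near infinity. Near the horizon assume $u\in H^1$ if $\varkappa>0$, and assume \eqref{eq:finiteenergy} if $\varkappa=0$. Then $\chi_ju=R_j(\lambda)[P,\chi_j]u$, and so
\[
\|u\|_{H^1(X_1\cap X_2)}\le C|\lambda|^{-1}\|u\|_{H^1(X_1\cap X_2)} .
\]
Thus $[P,\chi_j]u=0$, and $u=0$.

\subsection{The case $\varkappa>0$}

Let $\HH(X)$ consist of the functions in $H^1(X_1)\cap\HH^1(X_2)$, with $\gamma_-u=0$ in case (D). Let $\dot\HH(X)$ be the subspace of those vanishing at $r=r_+-\delta$. Put $\rho_j=r_0+3+1/(j+1)$, and define
\begin{align*}
\mathcal Y^k&=\{f\in\dot\HH(X)^*: f\in H^j(\{r<\rho_j\})\text{ for }0\le j\le k\},\\
\mathcal X^k&=\{u\in\HH(X): u\in H^{j+1}(\{r<\rho_j\})\text{ for }0\le j\le k,\ \PP(0)u\in\mathcal Y^k\},
\end{align*}
with their natural Hilbert norms. The regularity is lowered one step at a time, so that $\PP(\lambda):\mathcal X^k\to\mathcal Y^k$ is a holomorphic family and interior elliptic estimates apply on each set $\{r_0+1/2<r<\rho_j\}$.

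\begin{proof}[Proof of Theorem \ref{theo:sub}]
Let $\Im\lambda>-\varkappa(k+1/2)$ and $u\in\mathcal X^k$. Interior elliptic estimates bound $u$ in $H^{j+1}(\{r_0+1/2<r<\rho_j\})$, for $j\le k$, by a multiple of $\|\PP(\lambda)u\|_{\mathcal Y^k}+\|u\|$. This controls the commutators $[P,\chi_1]u$ and $[P,\chi_2]u$ in $H^k$. Apply \eqref{eq:innersub} to $\chi_1u$, and the Fredholm property of $\PP_2(\lambda)$ to $\chi_2u$. The result is
\[
\|u\|_{\mathcal X^k}\le C\big(\|\PP(\lambda)u\|_{\mathcal Y^k}+\|u\|\big).
\]
Since $\mathcal X^k\subset L^2$ is compact, $\PP(\lambda)$ has closed range and finite dimensional kernel. Kernel elements are smooth by Proposition \ref{prop:innersub} and ellipticity.

Let $\lambda\in\Lambda$ be large. The same regularity statements show that $\mathcal Q(\lambda)$ maps $\mathcal Y^k$ to $\mathcal X^k$. Given $f\in\mathcal Y^k$, use \eqref{eq:small} to solve $(1+\mathcal E)f_1=-\mathcal Ef$ in $L^2$. Then $f_1=-\mathcal E(f+f_1)$ is smooth and compactly supported, and $\PP\mathcal Q(f+f_1)=f$. So $\PP(\lambda)$ is surjective, and injectivity was shown above. The theorem follows from (F3) and (F1).
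\end{proof}

\subsection{The case $\varkappa=0$}

\begin{proof}[Proof of Theorem \ref{theo:ext}(1)]
For large $\lambda\in\Lambda$, \eqref{eq:small} and uniqueness show that
\begin{equation}\label{eq:R}
R(\lambda)=\mathcal Q(\lambda)(1+\mathcal E(\lambda))^{-1}.
\end{equation}
Fix $r_1\in(r_+,r_0)$. By Propositions \ref{prop:innerext} and \ref{prop:outer}, $\mathcal E(\lambda)$ continues to $\RS$ as a finitely meromorphic family of compact operators on $L^2(\{r>r_1\})$. The family $\mathcal Q(\lambda)$, restricted to $\{r>r_1\}$, continues as well. By (F2), formula \eqref{eq:R} is a finitely meromorphic continuation. These continuations are compatible as $r_1$ decreases.

It remains to see that the poles and their ranks do not depend on $r_1$. By continuation, $P(\lambda)R(\lambda)=1$, and $R(\lambda)P(\lambda)=1$ on $C_c^\infty$. On the range of $\Pi_m$, the operator $P(\lambda)$ agrees with an elliptic operator with analytic coefficients, obtained by replacing $D_\phi$ with $m$ in $K$. Let $C_1,\dots,C_J$ be the polar coefficients at a point. Descending induction on $i$ shows that each $\Pi_mC_if$ is real analytic, and the same holds for the transposes $C_i^t$. Restricting $C_i$ to $\{r>r_1\}$ on either side therefore does not change its rank.
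\end{proof}

\section{The branch points}\label{sect:branch}

In this section $\varkappa=0$ and $m$ is fixed. The notation \eqref{eq:eps} is used, and the index $m$ is dropped from $E_{m,j}$ and $\eta_{m,j}$.

\subsection{Separation of variables}

Let $\ell_0=\int_0^\pi\Delta_\theta^{-1/2}d\theta>\pi$. In the variable $\theta'=\int_0^\theta\Delta_\theta^{-1/2}d\theta$, the Liouville normal form of \eqref{eq:Am} is
\[
D_{\theta'}^2+\frac{(m^2-1/4)(\pi/\ell_0)^2}{\sin^2(\pi\theta'/\ell_0)}+O(1).
\]
Comparison with a round sphere gives
\begin{equation}\label{eq:Ej}
E_j=(\pi/\ell_0)^2(j+|m|+1/2)^2+O(1).
\end{equation}
The eigenvalues are simple, and their gaps tend to infinity.

On the range of $\Pi_m$, the operator $A(m\Omega+\sigma)$ differs from \eqref{eq:Am} by a bounded operator of norm $O(|\sigma|)$. So there is $\sigma_0\in(0,\Omega)$ such that, for $|\sigma|<\sigma_0$, all its eigenvalues $E_j(\sigma)$ are simple and holomorphic, with $|E_j(\sigma)-E_j|\le1$. The eigenfunctions $S_j(\sigma)$ can be chosen holomorphic. After normalization they form a Riesz basis, as for any bounded perturbation with simple spectrum of a self-adjoint operator whose eigenvalues are simple with gaps tending to infinity \cite[Theorem V.4.15a]{K}.

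By \eqref{eq:Q}, the coefficient of $S_j(\sigma)$ in a solution of $Q(\lambda)v=0$ satisfies
\begin{equation}\label{eq:ode}
\partial_y^2v=\Big(\frac{\zeta^2}4-iq(\sigma)\zeta+U_j(e^y,\sigma)\Big)v,\qquad U_j=U+E_j(\sigma)/V,
\end{equation}
and $U_j(0,0)=\eta_j^2$. In the variable $s=\log\zeta=\log\varepsilon-y$ this becomes
\begin{equation}\label{eq:odes}
\partial_s^2v=\Big(\frac{e^{2s}}4-iq(\sigma)e^s+U_j(\varepsilon e^{-s},\sigma)\Big)v .
\end{equation}
The coefficients of \eqref{eq:odes} are holomorphic in $\sigma$, including at $\sigma=0$, and $\zeta=\infty$ is an irregular singularity of rank one. By \cite[Chapter 7, Theorem 2.1]{O}, there is a unique solution with an asymptotic expansion
\begin{equation}\label{eq:asym}
\mathsf W_j(s,\sigma)\sim e^{-\zeta/2}\zeta^{iq(\sigma)-1/2}\Big(1+\sum_{n\ge1}d_n\zeta^{-n}\Big),\qquad \zeta\to\infty,
\end{equation}
in closed subsectors of $|\arg\zeta|<3\pi/2$. It is obtained from a Volterra series that converges uniformly in $\sigma$, so it is holomorphic in $\sigma$.

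At $\sigma=0$ it equals $\zeta^{-1/2}W_{iq_m,\eta_j}(\zeta)$, where $W$ is Whittaker's function \cite[Chapter 7]{O}. In that case
\begin{equation}\label{eq:dn}
d_n=(-1)^n\,(\tfrac12+\eta_j-iq_m)_n\,(\tfrac12-\eta_j-iq_m)_n/n! .
\end{equation}
If $\eta_j=i\alpha$ with $\alpha>0$, then as $\Re s\to-\infty$ with $\Im s$ bounded,
\begin{equation}\label{eq:whit}
\mathsf W_j(s,0)=g_+e^{-i\alpha s}+g_-e^{i\alpha s}+O(e^{\Re s}),\qquad
g_\pm=\frac{\Gamma(\pm2i\alpha)}{\Gamma(\frac12\pm i\alpha-iq_m)}\ne0 .
\end{equation}

Define $v_j^\out(y)=\mathsf W_j(\log\varepsilon-y,\sigma)$ for $\Re y$ sufficiently negative, and extend it along the real axis as a solution. Put $u_j^\out=\Delta_r^{-1/4}v_j^\out S_j(\sigma)$. When $|\arg\varepsilon|<\pi/2$, the multiples of $v_j^\out$ are the only solutions of \eqref{eq:ode} with finite energy at the horizon.

For such $\varepsilon$, \eqref{eq:K} gives $-i\int K\Delta_r^{-1}dr=-\zeta/2-iq(\sigma)y+O(e^y)$. By \eqref{eq:asym}, $u_j^\out$ is then $\exp(-i\int K\Delta_r^{-1}dr)$ times a function smooth up to $r=r_+$. The exponential factor is removed by passing to the coordinates $(t^\star,\phi^\star)$. So the associated solution of \eqref{eq:kg} is smooth up to the future horizon.

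\begin{proof}[Proof of Theorem \ref{theo:acc}(3)]
A test function of width $|m|^{-1/2}$ centered on the equator gives
\[
E_{m,0}\le\frac{\Xi^2r_+^4}{(r_+^2+a^2)^2}\,m^2+O(|m|).
\]
Hence, by \eqref{eq:eta},
\[
\eta_{m,0}^2\le\frac{\Xi^2r_+^2\,(Vr_+^2-4a^2)}{V^2(r_+^2+a^2)^2}\,m^2+O(|m|).
\]
The coefficient of $m^2$ is negative by \eqref{eq:extremal}.
\end{proof}

\subsection{Monodromy}

Here the boundary condition is any admissible one. Let $\psi(r)$ be supported in $\{r<r_0\}$ and equal to one near $r_+$, and put $f=[P,\psi]u_j^\out$. In the upper half-plane, outside a discrete set, $R_1(\lambda)\Pi_m$ is the inverse on $\VV_m$, by Lemma \ref{lem:scaling} with $z=0$. So $R_1(\lambda)f=\psi u_j^\out$ and $\mathcal E(\lambda)f=0$. By \eqref{eq:R} and continuation,
\begin{equation}\label{eq:reproduce}
R(\lambda)[P,\psi]u_j^\out=\psi u_j^\out
\end{equation}
for $0<|\sigma|<\sigma_0$ and all values of $\arg\varepsilon$. Formula \eqref{eq:R} also shows that $\Pi_mR(\lambda)$ takes values in finite energy functions when $\lambda$ is in the upper half-plane, outside a discrete set.

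\begin{proof}[Proof of Theorem \ref{theo:ext}(2)]
Suppose that $R(\lambda)$ is unchanged after $n\ge1$ turns around $m\Omega$. Apply \eqref{eq:reproduce} with $\log\varepsilon+2\pi in$ in place of $\log\varepsilon$, where $|\arg\varepsilon|<\pi/2$. It shows that $\mathsf W_j(\log\varepsilon+2\pi in-y,\sigma)$ has finite energy at the horizon. Thus $\mathsf W_j(s+2\pi in,\sigma)$ and $\mathsf W_j(s,\sigma)$ are proportional for an open set of $\sigma$. Their Wronskian is holomorphic in $\sigma$, so they are proportional at $\sigma=0$, for every $j$.

If $\eta_0^2<0$, this contradicts \eqref{eq:whit}. By Theorem \ref{theo:acc}(3), all but finitely many $m\Omega$ are therefore branch points of infinite order.

For the other $m$ it remains to exclude $n=1$. In that case $e^{\zeta/2}\zeta^{1/2-iq_m}\mathsf W_j(s,0)$ is multiplied by a constant after one turn. It tends to one along both rays $\arg\zeta=\pm\pi$, so the constant is one. The function is thus holomorphic at $\zeta=\infty$, and the series \eqref{eq:asym} converges. By \eqref{eq:dn} it must terminate. For large $j$, where $\eta_j>0$, this requires $\eta_j\in\frac12+\ZZ$. But \eqref{eq:Ej} gives $\eta_{j+1}-\eta_j\to\pi/(\ell_0\sqrt V)\in(0,1)$, a contradiction.
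\end{proof}

\subsection{Reduction to Wronskians}

From now on the boundary condition is one of those in Theorem \ref{theo:acc}. All operators in \eqref{eq:R} then commute with $\Pi_m$. By Proposition \ref{prop:innerext} and (F2), $R(\lambda)(1-\Pi_m)$ is meromorphic across $m\Omega$. It has no poles in a small punctured neighborhood of that point, so only $R(\lambda)\Pi_m$ needs to be studied.

The radial equation has a regular singularity at $r=\infty$, with exponents independent of $\sigma$. The Frobenius method gives a nonzero solution $v_j^\infty(y,\sigma)$ that has finite energy near infinity and satisfies the boundary condition. It is unique up to a factor. It can be chosen holomorphic in $\sigma$, and real at $\sigma=0$. Let $J_j(\log\varepsilon)$ be the Wronskian of $v_j^\out$ and $v_j^\infty$.

\begin{lem}\label{lem:wronskian}
No $J_j$ vanishes identically. The poles of $R(\lambda)\Pi_m$ with $0<|\sigma|<\sigma_0$ are exactly the zeros of the functions $J_j$, $j\ge0$.
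\end{lem}

\begin{proof}
Take $\lambda$ in the upper half-plane, outside a discrete set, and expand $R(\lambda)(f(r)S_j)$ in the basis $S_{j'}$. The $j$th component solves the inhomogeneous radial problem with finite energy, for every compactly supported $f$. If $J_j$ vanished at this point, Green's formula would give $\int f\Delta_r^{-1/4}v_j^\out\,dr=0$ for all such $f$, which is absurd. So all the Wronskians are nonzero there.

Consequently the components with $j'\ne j$ vanish. The $j$th is given, up to fixed nonvanishing weights, by the Green's function
\[
J_j^{-1}\,v_j^\out(\min(y,y'))\,v_j^\infty(\max(y,y')).
\]
This formula persists under continuation, so each zero of $J_j$ is a pole. Conversely, suppose that no $J_j$ vanishes at a pole. Then the leading Laurent coefficient annihilates all the functions $f(r)S_j$. Their span is dense, so the coefficient is zero, a contradiction.
\end{proof}

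Fix $Z>\pi/2$, and let $\tau_1$ and $\vartheta$ be as in Section \ref{subsect:scaling}. The next three lemmas concern the sector $|\arg\varepsilon|<Z$.

\begin{lem}\label{lem:largej}
For all large $j$, the function $J_j$ has no zeros with $0<|\sigma|<\sigma_0$ in the sector.
\end{lem}

\begin{proof}
Suppose that $v=v_j^\out$ satisfies the boundary condition. Write \eqref{eq:ode} as $\partial_y^2v=\mathsf Uv$, and restrict it to the contour $y=\tau+i(\arg\varepsilon)\vartheta(\tau)$, $\tau\le\tau_1$. Note that $\Re y'=1$. Where $\vartheta=1$ one has $y'=1$ and $\zeta>0$, and on the rest of the contour $\zeta$ is bounded. So $\Re(y'\mathsf U)\ge E_j/V-C\ge0$ for large $j$, uniformly in $\sigma$. The function $v$ decays rapidly along the contour, and therefore
\[
\Re(\partial_yv\,\bar v)\big|_{\tau_1}=\int_{-\infty}^{\tau_1}\Big(\Re(1/y')\,|\partial_\tau v|^2+\Re(y'\mathsf U)\,|v|^2\Big)d\tau\ge0 .
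\]
For $u=\Delta_r^{-1/4}v$ this gives $\Re(\Delta_ru'\bar u)\ge-C|u|^2$ at the point $r_2$ with $y(r_2)=\tau_1$. Now pair the radial equation with $u$ on $(r_2,\infty)$, using \eqref{eq:twist} with $w$ extended as a positive function. With norms taken on that interval,
\[
c\|u\|_{\HH^1}^2+(E_j-C)\|u\|^2\le C\big(|u(r_2)|^2+|\gamma_-u|^2\big)\le\tfrac c2\|u\|_{\HH^1}^2+C'\|u\|^2 .
\]
The last step uses Lemma \ref{lem:trace}. For large $j$ it follows that $u=0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:real}
If $\eta_j^2\ge0$, then $J_j$ has no zeros in the sector with $|\sigma|$ sufficiently small.
\end{lem}

\begin{proof}
The leading term of $J_j$ may vanish, so the proof uses a full expansion. Let $\mathbf v(\log\varepsilon)\in\CC^2$ be the Cauchy data of $v_j^\out$ at $y=\tau_1$. Let $\mathsf M(\varepsilon)$ be the transfer matrix of \eqref{eq:ode} from $\tau_1$ to $\tau_1-2\pi i$. By the definition of $v_j^\out$,
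\[
\mathbf v(\log\varepsilon+2\pi i)=\mathsf M(\varepsilon)\,\mathbf v(\log\varepsilon).
\]
The matrix $\mathsf M$ is holomorphic at $\varepsilon=0$. For $\varepsilon=0$ the equation has a regular singularity at $e^y=0$, so the eigenvalues of $\mathsf M(0)$ are $e^{\pm2\pi i\eta_j}$. They lie on the unit circle. Using one branch of the logarithm, write $\mathsf M=e^{2\pi iN}$ with $N(\varepsilon)$ holomorphic near $0$. The eigenvalues of $N(0)$ are real and satisfy $\beta_1\le\beta_2<\beta_1+1$.

The vector $\varepsilon^{-N(\varepsilon)}\mathbf v$ is single-valued. It is also $O(|\varepsilon|^{-C})$ by Gronwall's inequality. Indeed, the Cauchy data of $\mathsf W_j$ at $s=0$ are bounded, and so is the coefficient of \eqref{eq:odes} on the segment from $0$ to $\log\varepsilon-\tau_1$. Hence this vector is meromorphic at $\varepsilon=0$. It follows that, for some integer $n_0$ and holomorphic vectors $\mathbf a$ and $\mathbf b$,
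\[
\varepsilon^{n_0}J_j=F(\log\varepsilon,\varepsilon),\qquad
F(s,\varepsilon)=\mathbf a(\varepsilon)\cdot e^{sN(\varepsilon)}\mathbf b(\varepsilon)=\sum_{n\ge0}F_n(s)\varepsilon^n .
\]

Cauchy's estimates give $|F_n(s)|\le C^{n+1}e^{C|s|}$. The contour integral for $e^{sN}$ shows that each $F_n$ is a combination of $e^{\beta_1s}$ and $e^{\beta_2s}$ with polynomial coefficients. Since $J_j\not\equiv0$, there is a least $n$ with $F_n\not\equiv0$. For small $\varepsilon$ in the sector,
\[
|F_n(\log\varepsilon)\,\varepsilon^n|\ge c|\varepsilon|^{n+\beta_2}.
\]
Each later term is bounded by $|\varepsilon|^{n+1+\beta_1}$ times a power of $|\log\varepsilon|$, and the terms with index at least $n'$ sum to $O(|\varepsilon|^{n'-C})$. Fixing $n'$ large shows that the sum of all later terms is $o(|\varepsilon|^{n+\beta_2})$. Thus $J_j\ne0$.
\end{proof}

\begin{lem}\label{lem:osc}
If $\eta_j=i\alpha$ with $\alpha>0$, then there are nonzero constants $b$ and $C$ such that, uniformly in the sector,
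\[
J_j=C\big(g_+\bar b\,\varepsilon^{-i\alpha}-g_-b\,\varepsilon^{i\alpha}\big)+O(|\varepsilon|^{1/2}).
\]
\end{lem}

\begin{proof}
At $\sigma=0$, all solutions of \eqref{eq:ode} are bounded, with their derivatives, as $\Re y\to-\infty$ with $\Im y$ bounded. The same is true of \eqref{eq:odes} as $\Re s\to-\infty$. Since $v_j^\infty(\cdot,0)$ is real and nonzero,
\[
v_j^\infty(y,0)=be^{i\alpha y}+\bar be^{-i\alpha y}+O(e^{\Re y}),\qquad b\ne0 .
\]
The Wronskian will be evaluated at the point $y=s=\frac12\log\varepsilon$.

On the segment from $y=\tau_1$ to this point, the coefficient of \eqref{eq:ode} differs from its value at $\sigma=0$ by $O(|\varepsilon|e^{-\Re y})$. The integral of this difference is $O(|\varepsilon|^{1/2})$, and the Cauchy data at $\tau_1$ differ by $O(|\varepsilon|)$. By variation of constants,
\[
v_j^\infty=be^{i\alpha y}+\bar be^{-i\alpha y}+O(|\varepsilon|^{1/2})
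\]
at the point, together with the first derivative.

On the segment from $s=0$ to the same point, the coefficient of \eqref{eq:odes} differs from its value at $\sigma=0$ by $O(|\varepsilon|e^{-\Re s})$. In the same way, \eqref{eq:whit} gives
\[
v_j^\out=g_+\varepsilon^{-i\alpha}e^{i\alpha y}+g_-\varepsilon^{i\alpha}e^{-i\alpha y}+O(|\varepsilon|^{1/2}),
\]
together with the first derivative. Taking the Wronskian proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:acc}(1) and (2)]
By Lemmas \ref{lem:wronskian}--\ref{lem:real}, the QNFs in the sector that are sufficiently close to $m\Omega$ are the zeros of the finitely many $J_j$ with $\eta_j^2<0$. The main term in Lemma \ref{lem:osc} vanishes when $\varepsilon^{2i\alpha}=g_+\bar b/(g_-b)$. From $|\Gamma(\frac12+ix)|^2=\pi/\cosh\pi x$,
\[
\Big|\frac{g_+}{g_-}\Big|^2=\frac{\cosh\pi(q_m-\alpha)}{\cosh\pi(q_m+\alpha)} .
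\]
So the zeros of the main term are simple, and they are given by
\[
\arg\varepsilon=\frac1{4\alpha}\log\frac{\cosh\pi(q_m+\alpha)}{\cosh\pi(q_m-\alpha)},\qquad
\log|\varepsilon|\in\mathrm{const}-\frac\pi\alpha\ZZ .
\]
Since $|(\log\cosh)'|<1$, they satisfy $|\arg\varepsilon|<\pi/2$.

The main term is periodic in $\log\varepsilon$, so it is bounded away from zero outside fixed small discs around its zeros. By Rouch\'e's theorem, for small $|\varepsilon|$ the function $J_j$ has exactly one zero in each disc and no others. That zero lies within $O(|\varepsilon|^{1/2})$ of the center in the variable $\log\varepsilon$. Returning to $\lambda$ by \eqref{eq:eps} gives the stated sequences and \eqref{eq:angle}. The corresponding modes are the functions $u_j^\out$, whose regularity was established above.
\end{proof}

\section{Proof of Theorem \ref{theo:frame}}\label{sect:frame}

Put $\omega_\infty=\Xi\omega+a$, so that $|\omega_\infty|\ge1$. Let $m>0$ be large and let $\lambda$ be real, with $|\lambda|\le m^{1/2}$. Set
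\[
\hat\lambda=\lambda+\omega m,\qquad \lambda_\infty=\Xi\hat\lambda+am=\omega_\infty m+\Xi\lambda .
\]
Add and subtract $\Xi^2\hat\lambda^2$ in \eqref{eq:P}. On the range of $\Pi_m$ this gives $P(\lambda)=P_r+P_\theta$, where
\begin{align*}
P_r&=D_r\Delta_rD_r+\mu r^2+\frac{\Xi(\lambda_\infty^2-a^2m^2)(r^2+a^2)-\Xi^2(2Mr\hat\lambda^2+a^2m^2)}{\Delta_r},\\
P_\theta&=\frac1{\sin\theta}D_\theta\Delta_\theta\sin\theta D_\theta+\frac{\Xi m^2}{\sin^2\theta}-\frac{\Xi\lambda_\infty^2}{\Delta_\theta}+\mu a^2\cos^2\theta .
\end{align*}
The aim is to find a bounded $\lambda$ at which an eigenvalue of $P_\theta$ cancels the lowest eigenvalue of $P_r$.

Since $|\omega_\infty|\ge1>a$, there is a fixed large $r_0$ such that the last term of $P_r$ is comparable to $m^2/r^2$ on $[r_0,\infty)$. Realize $P_r$ on this interval with Dirichlet conditions at both ends. By \eqref{eq:twist} and Lemma \ref{lem:trace}, which do not involve $\omega$, it has compact resolvent and
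\begin{equation}\label{eq:well}
\langle P_rf,f\rangle\ge cm^2\|f/r\|^2-C\|f\|^2 .
\end{equation}
A test function supported in $[m^{1/2},2m^{1/2}]$ then shows that its lowest eigenvalue satisfies $|e_r(\lambda)|\le Cm$.

For $P_\theta$, use the angle $\Theta$ defined by $\tan\Theta=\Xi^{-1/2}\tan\theta$, as in \cite{HHT}. Then $\sin^2\Theta=\sin^2\theta/\Delta_\theta$ and $d\Theta=\Xi^{1/2}\Delta_\theta^{-1}d\theta$, so
\[
\frac{\Delta_\theta}{\Xi}P_\theta=\frac1{\sin\theta}D_\Theta\sin\theta D_\Theta+\frac{m^2}{\sin^2\Theta}-\lambda_\infty^2+O(1).
\]
Conjugation by $\Delta_\theta^{1/4}$ turns the first two terms into the round Laplacian, plus a bounded potential independent of $m$. The eigenvalues of this operator are thus $\ell(\ell+1)-\lambda_\infty^2+O(1)$, for $\ell\ge m$. Choose $\ell=\lceil|\omega_\infty|m\rceil$, which is allowed because $|\omega_\infty|\ge1$. The corresponding eigenvalue is
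\[
-2\Xi\omega_\infty m\lambda+O(m),
\]
uniformly for $|\lambda|\le m^{1/2}$. By the min-max principle, the eigenvalue $e_\theta(\lambda)$ of $P_\theta$ with the same index has the same sign and comparable size.

It follows that the continuous function $e_r+e_\theta$ changes sign on a bounded interval independent of $m$. Let $\lambda_m$ be a zero in that interval, and let $f_m$ and $S_m$ be the normalized eigenfunctions. Then $P(\lambda_m)(f_mS_m)=0$ for $r>r_0$.

By \eqref{eq:well}, $\|f_m/r\|^2\le C/m$. On $[r_0,r_0+2]$ the potential in $P_r-e_r$ is positive for large $m$. Pairing the equation with a cutoff multiple of $f_m$ therefore gives
\[
\|f_m\|_{H^1(r_0,r_0+1)}\le C\|f_m\|_{L^2(r_0,r_0+2)}\to0 .
\]
Let $\psi(r)$ vanish for $r\le r_0+1/2$ and equal one for $r\ge r_0+1$. The normalized functions $u_m=\psi f_mS_m/\|\psi f_m\|$ are orthonormal, because their azimuthal numbers differ, and $\|\PP(\lambda_m)u_m\|\to0$. Pass to a subsequence along which $\lambda_m\to\lambda_*$.

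Finally, suppose that $R(\lambda)$ is a finitely meromorphic left inverse near $\lambda_*$, and restrict it to $L^2(\{r>r_0\})$. Let $\Pi$ be the orthogonal projection onto the finite dimensional span of the ranges of its polar coefficients at $\lambda_*$. Then $(1-\Pi)R(\lambda)$ is holomorphic near $\lambda_*$, and so
\[
(1-\Pi)u_m=(1-\Pi)R(\lambda_m)\PP(\lambda_m)u_m\to0 .
\]
Also $\Pi u_m\to0$, since $u_m$ tends weakly to zero. This contradicts $\|u_m\|=1$. \qed

\end{document}
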